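\documentclass[sn-mathphys-num]{sn-jnl}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{booktabs}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title[Zero Modes and the Convergence of DLCQ]{Zero Modes and the Convergence of Discretized Light-Cone Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine, to all orders in the coupling, how discretized light-cone quantization of $\phi^4_{1+1}$ theory approaches the continuum. At resolution $K$, the leading error in the mass is a sum of two powers $K^{-1+\omega_\pm}$, with coupling-dependent exponents that we compute through third order. The same exponents govern the parton distribution at small momentum fraction. The interaction obtained from the zero-mode constraint reduces the error but leaves the exponents unchanged. Two zero-mode interactions, with unique coefficients independent of $K$, remove both powers and leave an error of order $1/K^2$, up to logarithms. The results hold order by order in perturbation theory and do not address the critical region.}

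\keywords{light front, zero modes, DLCQ, effective Hamiltonian}

\maketitle

\section{Introduction}\label{sec:intro}

Discretized light-cone quantization (DLCQ)~\cite{PauliBrodsky} turns a light-front (LF) Hamiltonian into a finite matrix by allowing only momentum fractions $n/K$, with $n$ a positive integer. The matrix grows quickly with the resolution $K$, so continuum results rest on extrapolation from modest values of $K$. To extrapolate, one must know the form of the error, and this is set by the modes at and near zero momentum.

Chabysheva and Hiller~\cite{Review,DLCQZeroModes} treat DLCQ as a trapezoidal rule with its endpoints omitted, which suggests an error of order $1/K$. They solve the zero-mode constraint~\cite{Maskawa} in powers of $1/K$ and obtain an effective interaction that represents the endpoints. They note that a zero-mode loop~\cite{Hellerman,Taniguchi} contributes at the same order; an operator for it had been proposed at the one-loop level by Taniguchi {\em et al.}~\cite{Taniguchi2}. The review~\cite{Review} leaves open the construction of the complete effective Hamiltonian and its effect on the spectrum of two-dimensional $\phi^4$ theory.

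The most recent numerical study, by Jawadekar, Sharaf, and Vary~\cite{JSV}, adds the interaction from the constraint to the high-resolution calculation of \cite{Vary}. The errors become smaller, but the rate barely changes. The critical coupling converges roughly as $K^{-0.57}$ with the correction and as $K^{-0.53}$ without it. To our knowledge, neither the true rate nor the set of interactions needed to improve it has been established.

Here we settle both questions to all orders in perturbation theory. The interaction Lagrangian is $-\lambda\phi^4/4!$, the bare mass is $\mu$, and $g=\lambda/4\pi\mu^2$. With periodic boundary conditions, define as in \cite{Review}
\be
\Sigma_k=\frac{1}{k!}\sum_{i_1\cdots i_k\neq0}\frac{\delta_{i_1+\cdots+i_k,0}}{\sqrt{|i_1\cdots i_k|}}:a_{i_1}\cdots a_{i_k}:\,,\qquad a_{-n}=a_n^\dagger .
\ee
We consider the Hamiltonians
\be\label{eq:H}
H=\Sigma_2+g\Sigma_4-\frac{g^2}{2}\left(u\,\Sigma_3^2+v\,\Sigma_2^2\right),
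\ee
where $u$ and $v$ are power series in $g$ that do not depend on $K$. The mass-squared operator is $KH$, in units of $\mu^2$. Ordinary DLCQ has $u=v=0$. Let $M_K^2$ be the eigenvalue that belongs to the one-particle state.

Our first result is that, to every order in $g$,\footnote{Throughout, $K^{\omega}$ means $e^{\omega\ln K}$ expanded in $g$. The symbol $\tO(X)$ means that the coefficient of each power of $g$ is bounded by $X$ times a constant and a power of $\ln K$, both of which may depend on the order.}
\be\label{eq:main}
M_K^2=M^2+A_+K^{-1+\omega_+}+A_-K^{-1+\omega_-}+\tO(K^{-2}).
\ee
The continuum value $M^2$ and the exponents are independent of $u$ and $v$, with
\be\label{eq:omega}
\omega_\pm=\pm\left[g-\frac{g^2}{2}+\left(\frac14+\beta\right)g^3\right]-g^3+O(g^4),
\qquad
\beta=-\frac13\int_0^1\frac{\ln\xi\,d\xi}{1-\xi+\xi^2}\simeq0.391 .
\ee
The second result is that exactly one pair of series makes both $A_+$ and $A_-$ vanish. It begins
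\be\label{eq:uv}
u_*=1+O(g^2),\qquad v_*=\frac12-\left(\frac14+\frac{\pi^2}{12}\right)g+O(g^2).
\ee
With this choice the error is $\tO(K^{-2})$ at every order. Table~\ref{tab:errors} compares the possibilities. The third result is that the continuum parton distribution, averaged over a smooth bin in $\ln x$, behaves at small $x$ as a combination of $x^{1-\omega_+}$ and $x^{1-\omega_-}$.

\begin{table}[ht]
\caption{\label{tab:errors}The error $M_K^2-M^2$ for three choices of zero-mode interactions. The last column sums the leading logarithms that multiply $1/K$.}
\begin{tabular}{llll}
\toprule
Interactions & $(u,v)$ & Leading term at order $g^2$ & Leading logarithms \\
\midrule
None & $(0,0)$ & $g^2\ln K/(2K)$ & $g\sinh(g\ln K)/(2K)$ \\
Constraint only & $(1,0)$ & $g^2/(4K)$ & $g^2\cosh(g\ln K)/(4K)$ \\
Both, tuned & $(u_*,v_*)$ & $g^2/(8K^2)$ & absent \\
\botrule
\end{tabular}
\end{table}

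Several ingredients come from earlier work. Up to ordering, $\Sigma_3^2$ is the operator of \cite{DLCQZeroModes}, and $\Sigma_2^2$ is the lowest-order zero-mode loop of \cite{Taniguchi,Taniguchi2}. Cancelling discretization errors with a few tuned operators is Symanzik's program~\cite{Symanzik}. Van de Sande~\cite{vandeSande} showed that endpoint powers control the DLCQ rate in the 't~Hooft model and corrected for them. The exponentiation of ladder logarithms is familiar from Regge theory~\cite{LeeSawyer,Polkinghorne} and from LF wave functions at small $x$~\cite{ABD}. What is new is that, with all diagrams included, the leading error is governed by a closed two-component equation, so that two constants suffice to remove it.

Section~\ref{sec:DLCQ} works out the lowest order and sets up the diagrams. Section~\ref{sec:soft} gives the argument to all orders. The exponents and coefficients are computed in Sec.~\ref{sec:coeff}, which also treats the operator ordering used in \cite{Review} and the parton distribution. Section~\ref{sec:summary} is a summary.

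\section{Zero-mode interactions in DLCQ}\label{sec:DLCQ}

At total momentum $n$, define the states
\be
|r\rangle=\frac{1}{r!}\sum_{n_1+\cdots+n_r=n}\frac{a^\dagger_{n_1}\cdots a^\dagger_{n_r}}{\sqrt{n_1\cdots n_r}}\,|0\rangle,\qquad r=1,2,3 .
\ee
With $h_n=\sum_{k\le n}1/k$ and $h_n^{(2)}=\sum_{k\le n}1/k^2$, their norms are
\be\label{eq:norms}
\langle1|1\rangle=\frac1n,\qquad
\langle2|2\rangle=\frac{h_{n-1}}{n},\qquad
\langle3|3\rangle=\frac{h_{n-1}^2-h^{(2)}_{n-1}}{2n}.
\ee
The action of $\Sigma_{r+1}$ on $a_K^\dagger|0\rangle$ gives $K^{-1/2}|r\rangle$. Second-order perturbation theory therefore yields
\be
M_K^2=1-g^2\left[\langle3|(\Sigma_2-1/K)^{-1}|3\rangle+\frac u2\langle2|2\rangle+\frac v2\langle1|1\rangle\right]+O(g^3).
\ee

In the variables $m_i=K-n_i$, which add to $2K$, the first term in the bracket is
\be
\frac16\sum\frac{K}{m_1m_2m_3}
=\frac14\sum_{\substack{m_1,m_2<K\\ m_1+m_2>K}}\frac{1}{m_1m_2}
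=\frac14\left[h^{(2)}_{K-1}-\frac{2h_{K-1}}{K}\right].
\ee
The last step follows by induction on $K$. Since $h^{(2)}_{K-1}=\pi^2/6-1/K-1/(2K^2)+O(K^{-3})$, the coefficient of $g^2$ in $M_K^2$ is
\be\label{eq:second}
-\frac{\pi^2}{24}+\frac{1-2v+2(1-u)h_{K-1}}{4K}+\frac{1}{8K^2}+O(K^{-3}),
\ee
with $u$ and $v$ taken at $g=0$. Ordinary DLCQ thus has an error $\ln K/K$ already at this order. The choice $u=1$ removes the logarithm, and $v=\frac12$ removes the rest of the $1/K$ term. The $1/K^2$ term cannot be removed by any choice.

For higher orders we use time-ordered diagrams with vertices $0,\ldots,N$. The first is a source $|r\rangle$ that injects momentum $K$, and the last is the sink $\langle r|$. Each of the others has four lines and a factor $-g$. Lines run forward in time and carry positive integer momenta $p_e$, conserved at the vertices. Each line gives a factor $1/p_e$, and the $j$th intermediate state gives $1/E_j$, where
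\be
E_j=\sum_{e\in j}\frac1{p_e}-\frac zK .
\ee
Combinatorial factors are those of Wick's theorem.

We draw $\Sigma_3^2$ as two consecutive quartic vertices joined by one line of zero momentum, and $\Sigma_2^2$ as two such vertices joined by two zero lines. We call these \emph{zero insertions} of types 1 and 2. The zero lines and the intermediate state that contains them together give the factor $u/2$ or $v/2$. All other intermediate states are called ordinary. No vertex belongs to two zero insertions. The source or sink may be an end of a zero insertion; a source $|r\rangle$ that emits $s$ zero lines acts as $|r-s\rangle$.

Three sums of diagrams are needed. The self-energy $\Pi(K;z)$ has $r=3$ and no ordinary one-particle state. It determines the mass through
\be\label{eq:mass}
M_K^2=1-g^2\Pi(K;M_K^2).
\ee
Its ordinary states contain at least three particles, so $|E_j|\geq(1-|z|/9)\sum_{e\in j}1/p_e$. We take $z$ complex with $|z|\le2$, and all estimates are uniform there.

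The other two sums, $G_1(K)$ and $G_2(K)$, have $r=1,2$ and $z=0$, with no restriction on the states. For $u=v=0$ they equal $\langle r|H^{-1}|r\rangle$. At zero total momentum they are defined as the bare zero insertions,
\be
G_1(0)=u/2,\qquad G_2(0)=v/2 .
\ee
We write $F$ for any of $\Pi$, $G_1$, and $G_2$. Its continuum value $F^\infty$ is obtained by omitting zero insertions and replacing momentum sums by integrals.

\section{Soft Modes to All Orders}\label{sec:soft}

\subsection{Power counting}\label{sec:counting}

Consider a diagram with summand $I$ and $m$ zero insertions. Its nonzero lines form a connected graph, because each lies on a path from source to sink. If this graph has $L$ loops, it has $L+N$ lines, and there are $N-m$ energy denominators. The product of $I$ and the $L$-fold measure is therefore homogeneous of degree $-m$ in the momenta.

We divide the momentum space into smooth Hepp sectors~\cite{Hepp}. Choose a smooth $\eta\geq0$ with $\eta(t)+\eta(1/t)=1$ and $\eta(t)=0$ for $t\geq2$. Multiply $I$ by $\eta(p_e/p_f)+\eta(p_f/p_e)$ for every pair of nonzero lines, and expand. Each term orders every pair up to a factor of two. The lines can then be listed so that each momentum is at most twice the next.

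Build a spanning tree by going down this list from the hard end and keeping each line that closes no loop. The remaining lines, taken from the soft end, carry loop momenta $\ell_1,\ldots,\ell_L$. Set $\ell_{L+1}=K$ and $t_i=\ell_i/\ell_{i+1}$. The $t_i$ are bounded in the sector.

Removal of a tree line $e$ defines a cut whose other lines all precede $e$ in the list. Thus $p_e$ is a signed sum of some of the $\ell_i$, each bounded by a multiple of $p_e$. This is also true of $K$, which occurs only if the cut separates source from sink. If $i(e)$ is the largest index that occurs, then
\be
p_e=\ell_{i(e)}\,q_e(t),
\ee
where $q_e$ is a polynomial, bounded above and away from zero in the sector. The same form holds trivially for lines outside the tree. Every energy denominator is then a monomial times a smooth nonvanishing function of $t$, and every factor $\eta$ is smooth in $t$. The contribution of the sector is
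\be\label{eq:sector}
\sum_{\ell_1,\ldots,\ell_L\geq1}\frac{\ell_1^{-m}}{\ell_1\cdots\ell_L}\,\prod_{i=1}^Lt_i^{\delta_i}\;\Phi(t),
\ee
with integer $\delta_i$ and with $\Phi$ smooth and compactly supported in $[0,\infty)^L$.

If $t_i$ stays away from zero on the support of $\Phi$, we may set $\delta_i=1$. Otherwise, take $t_i$ small. The zero lines and the lines with $i(e)\le i$ then form a \emph{soft set} $\gamma$, and all other lines are much harder. Call a vertex soft if all its lines are soft, and hard otherwise. By momentum conservation, a hard interaction vertex has a hard line entering and a hard line leaving. The hard lines therefore form one connected graph that contains the source and sink.

The hard tree lines span this graph, so the number of tree lines in $\gamma$ equals the number of soft vertices. Each soft tree line gives $1/t_i$, while the other nonzero soft lines are compensated by the measure. Each ordinary state that meets $\gamma$ gives one power of $t_i$. Extraction of the factor $\ell_1^{-m}$ gives one more for each zero insertion. Hence $\delta_i=\delta(\gamma)$, where
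\be
\delta(\gamma)=\#\{\mbox{states that meet }\gamma\}-\#\{\mbox{soft vertices}\}.
\ee
The states that meet $\gamma$ form runs of consecutive states. Every soft vertex lies inside a run, and a run of $k$ states has $k-1$ vertices inside it. Therefore
\be\label{eq:delta}
\delta(\gamma)=\#\{\mbox{runs}\}+\#\{\mbox{hard vertices inside runs}\}\geq1 .
\ee

We call $\gamma$ \emph{leading} if $\delta(\gamma)=1$. A leading set is emitted at one hard vertex and absorbed at the next hard vertex. An interaction vertex must keep two hard lines, and the source and sink must keep one, so at most two soft lines attach at either end. The two numbers have the same parity, because the soft vertices are quartic, and so they have a common value $r=1$ or 2. \emph{A leading set is thus a diagram of $G_1$ or of $G_2$}, and every such diagram can occur. This is why there are two exponents and two interactions.

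Equation~(\ref{eq:delta}) gives $\prod_it_i^{\delta_i}\le C\ell_1/K$, which shows that the continuum integrals converge. It also gives two bounds for $1\le\Lambda\le K$, valid for both the sum and the integral of $|I|$:
\begin{itemize}
\item[(a)] The region where some line, possibly a zero line, has momentum below $\Lambda$ contributes $\tO(\Lambda/K)$.
\item[(b)] Suppose also that the lines outside a nonleading set $\gamma$ exceed $\Lambda^2$, and exceed every momentum in $\gamma$ by a factor $\Lambda^2$. The contribution is then $\tO(1/K\Lambda)$.
\end{itemize}
The extra factor $\Lambda^{-2}$ in (b) comes from $t_i^{\delta_i}$ with $\delta_i\geq2$. If $\gamma$ contains only zero lines, it comes from $\ell_1^{-m}$ with $m\geq2$.

\subsection{Expansion in the resolution}\label{sec:expansion}

Let $\chi$ be smooth and nonincreasing, equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. Define
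\be
W=\prod_e\left[1-\chi(p_e/\Lambda)\right],
\ee
which vanishes for diagrams with zero insertions. Derivatives of $WI$ of order $k$ are bounded by a multiple of $\Lambda^{-k}|I|$. By Poisson summation, the sum and the integral of $WI$ differ by $O(\Lambda^{-k})$ for every $k$. If $\Lambda$ grows as a power of $K$, then
\be\label{eq:local}
F(K)-F^\infty=\sum_{\rm diagrams}\left(\sum-\int\right)(1-W)I
\ee
up to terms smaller than every power of $1/K$. The integral is absent when there are zero insertions. By bound (a), the difference is $O(K^{-1+\epsilon})$ for every $\epsilon>0$.

Next, (\ref{eq:sector}) has an asymptotic expansion in terms $K^{-k}\ln^jK$ with integer $k$. To see this, sum over $\ell_1,\ell_2,\ldots$ in turn. Suppose that the partial result has such an expansion in $\ell=\ell_i$, with coefficients and remainders smooth in $t_i,\ldots,t_L$. With $\ell'=\ell_{i+1}$, each term leads to a sum
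\be
\sum_{\ell\geq1}\frac{\ln^j\ell}{\ell^k}\,\varphi(\ell/\ell')
=\frac{(-1)^j}{2\pi i}\int ds\,\zeta^{(j)}(k+s)\,\tilde\varphi(s)\,\ell'^{\,s},
\ee
where $\varphi$ is smooth with compact support in $[0,\infty)$. Its Mellin transform $\tilde\varphi$ decays rapidly on vertical lines and has poles only at nonpositive integers. Moving the contour to the left gives an expansion in $\ell'$ of the same form.

A remainder of order $\ell^{-2k}$, with $k\geq2$, is instead expanded in $t_i=\ell/\ell'$ through order $k-1$. This gives convergent sums times powers of $1/\ell'$, with an error $O(\ell'^{-k})$. Both steps commute with derivatives in the remaining $t$ variables, which completes the induction.

Together with (\ref{eq:local}), this shows that
\be\label{eq:expansion}
F(K)=F^\infty+\frac{P^F(\ln K)}{K}+\tO(K^{-2}),
\ee
where $P^F$ is a polynomial at each order in $g$. We can therefore define $S=(S_1,S_2)$, also polynomial at each order, by
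\be\label{eq:S}
\sum_{n=0}^KG_r(n)-\left(K+\tfrac12\right)G_r^\infty=S_r(\ln K)+\tO(1/K).
\ee
It measures the accumulated difference between the discrete and continuum soft exchanges. With $Y=\ln K$, its derivative is $S_r'(Y)=P^{G_r}(Y)$.

\subsection{Factorization}\label{sec:factor}

We now show that $P^F$ depends on $u$ and $v$ only through $S$. Fix the order in $g$ and take $\Lambda^A\le K\le\Lambda^{2A}$, where $A$ is a constant that is large compared with the number of lines. Terms of size $\tO(1/K\Lambda)$ will be dropped from (\ref{eq:local}).

Let $\gamma$ be a nonempty proper subset of the lines that includes all zero lines. Let $Q_\gamma$ be the largest total momentum that its lines carry in any one intermediate state, and let $p_\gamma$ be the smallest momentum outside $\gamma$. Define
\be
\chi_\gamma=\chi(\Lambda^2Q_\gamma/p_\gamma),\qquad
w_\gamma=\chi_\gamma\prod_{\gamma'\supsetneq\gamma}(1-\chi_{\gamma'}).
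\ee
The weight $w_\gamma$ selects the highest gap of ratio about $\Lambda^2$ in the list of momenta.

The sets with $\chi_\gamma\neq0$ are nested. Where $W\neq1$, the momenta range from below $\Lambda$ to at least $K/3$, so some $\chi_\gamma$ equals 1 if $A$ is large. Hence $\sum_\gamma w_\gamma=1$ there. Where $w_\gamma\neq0$, successive momenta outside $\gamma$ have ratios at most $C\Lambda^2$, so they all exceed $\Lambda^4$. The factor $W$ then reduces to the product $W_\gamma$ over the lines of $\gamma$.

By bound (b), only leading sets need be kept. For these, $Q_\gamma$ is the total momentum $Q$ that passes through $\gamma$. Route it through a fixed path of hard lines, so that the hard and soft loop momenta are independent. We then make three replacements:
\begin{enumerate}
\item Set the soft momenta to zero in the hard lines, in the hard denominators, and in the $\chi_{\gamma'}$. Set them to zero also in $p_\gamma$.
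\item Keep only the soft terms in the denominators of the states that meet $\gamma$.
\item Replace the sums over hard loop momenta by integrals.
\end{enumerate}
The weights are Lipschitz functions of the logarithms of the momenta. Also, $Q/p_\gamma$ and $1/p_\gamma$ are at most $\Lambda^{-2}$. Each replacement therefore changes the result by at most $C\Lambda^{-2}$ times the quantity bounded in (a), which is negligible.

The summand is now a product $I_{\rm hard}I_\gamma$. Here $I_\gamma$ belongs to a diagram of $G_r(Q)$, and $I_{\rm hard}$ to the original diagram with $\gamma$ replaced by a zero insertion of unit weight. The Wick factors agree, because $\binom4r/4!=1/[(4-r)!\,r!]$, with the analogous identity at the source and sink. All the original zero insertions lie in $\gamma$, so $I_{\rm hard}$ does not involve $u$ or $v$.

At fixed hard momenta, put $T=p_\gamma/\Lambda^2$. The soft factor is
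\be
\left(\sum-\int\right)(1-W_\gamma)\,I_\gamma\,\chi(Q/T),
\ee
where $Q$ is also summed or integrated. Poisson summation allows us to drop $W_\gamma$. Adding all soft diagrams of type $r$, and summing by parts with (\ref{eq:S}), gives
\be
\sum_{n\geq0}G_r(n)\chi(n/T)-G_r^\infty\int_0^\infty dQ\,\chi(Q/T)
=-\int ds\,\chi'(s)\,S_r(\ln sT)+\tO(1/T).
\ee

The hard integral is homogeneous of degree $-1$ and is $\tO(1/K)$ by (\ref{eq:sector}). Together with the average over $s$, it defines $1/K$ times a measure $\nu^F_{r,\Lambda}$ in the variable $y=\ln(K/sT)$. This measure has compact support and is independent of $K$, $u$, and $v$. Comparison with (\ref{eq:expansion}) gives
\be\label{eq:factor}
P^F(Y)=\lim_{\Lambda\to\infty}\sum_{r=1}^2\int d\nu^F_{r,\Lambda}(y)\,S_r(Y-y).
\ee
The derivation shows that, before the limit, the two sides differ by $\tO(1/\Lambda)$ at the values $Y=\ln K$ between $A\ln\Lambda$ and $2A\ln\Lambda$. Both sides are polynomials of bounded degree. Interpolation at finitely many of these values shows that each coefficient of their difference tends to zero. Thus (\ref{eq:factor}) holds for all $Y$.

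\subsection{Evolution equation}\label{sec:evolution}

For $F=G_1$ and $G_2$, the left side of (\ref{eq:factor}) is $S'$, and the equations close. Let $\mathcal S$ be the set of their solutions among power series in $g$ with polynomial coefficients. It is closed under addition, multiplication by power series in $g$, and differentiation in $Y$.

A solution is determined by $S(0)$. Indeed, the source of $G_1$ cannot emit a soft line, and that of $G_2$ can emit only one. Of the four measures, only $\nu_1^{G_2}$ therefore has a term of order $g^0$. Suppose that $S(0)=0$ and that $S$ vanishes below order $g^k$. At order $g^k$ the first equation gives $S_1'=0$, hence $S_1=0$. The second then gives $S_2=0$.

Every value of $S(0)$ occurs for exactly one pair $(u,v)$. At order $g^0$ and for $n\geq1$, we have $G_1(n)=1$ and $G_2(n)=\frac12+(u-1)/2n$. With $\gamma_E$ Euler's constant, this gives
\be\label{eq:S0}
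S_1=\frac{u-1}{2}+O(g^2),\qquad
S_2=\frac{2v-1}{4}+\frac{u-1}{2}(Y+\gamma_E)+O(g).
\ee
All other diagrams carry positive powers of $g$, and $G_1$ has none with a single interaction vertex. The coefficients of $u$ and $v$ are thus fixed, order by order, by those of $S(0)$.

It follows that $S\mapsto S(0)$ identifies $\mathcal S$ with the pairs of power series. Differentiation is then represented by a $2\times2$ matrix $\Gamma(g)$, independent of $u$ and $v$. Likewise, the map $S\mapsto P^\Pi$ in (\ref{eq:factor}) is linear and commutes with differentiation, so it is given by a row vector $c(g,z)$. We obtain
\be\label{eq:RG}
S'=\Gamma S,\qquad S(Y)=e^{\Gamma Y}S(0),\qquad P^\Pi(Y)=c\,S(Y).
\ee

Finally, solve (\ref{eq:mass}) order by order. Derivatives in $z$ are controlled by Cauchy's estimates. With $Z^{-1}=1+g^2\partial_z\Pi^\infty(M^2)$, the result is
\be\label{eq:error}
M_K^2-M^2=-\frac{g^2Z}{K}\,c(g,M^2)\,K^{\Gamma}S(0)+\tO(K^{-2}).
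\ee

\section{Exponents and Coefficients}\label{sec:coeff}

\subsection{Exponents}\label{sec:exponents}

The derivatives $2\partial_uS$ and $2\partial_vS$ at $u=v=0$ both solve $S'=\Gamma S$. They form the columns of an invertible matrix $\mathsf S$, and $\Gamma=\mathsf S'\mathsf S^{-1}$. Let $\psi_r=H^{-1}|r\rangle$ at momentum $n\geq1$. Diagrams with a single zero insertion give
\begin{align}
2\partial_uG_1&=g^2\|\Sigma_3\psi_1\|^2, & 2\partial_vG_1&=g^2\|\Sigma_2\psi_1\|^2,\nonumber\\
2\partial_uG_2&=\big\||1\rangle-g\Sigma_3\psi_2\big\|^2, & 2\partial_vG_2&=g^2\|\Sigma_2\psi_2\|^2 .\label{eq:derivs}
\end{align}
Expansion of $H^{-1}$ yields
\begin{align}
\Sigma_3\psi_1&=|2\rangle-g\Sigma_3\Sigma_2^{-1}|3\rangle+O(g^2),\nonumber\\
\Sigma_2\psi_1&=G_1|1\rangle-g|3\rangle+O(g^2),\nonumber\\
|1\rangle-g\Sigma_3\psi_2&=(1-gG_2)|1\rangle-g|3\rangle+O(g^2),\nonumber\\
\Sigma_2\psi_2&=(1-gG_2)|2\rangle+g\times(\mbox{four-particle state})+O(g^2).\label{eq:vectors}
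\end{align}
In the second and third lines the one-particle components are exact.

In the two-particle sector, $\Sigma_4=|2\rangle\langle2|$. Hence $G_2=B-gB^2+O(g^2)$, with $B=(n-1)/2n$. Also,
\be
G_1^\infty=1+\frac{g^2}{6}\int\frac{dx_1dx_2}{x_1x_2+x_2x_3+x_3x_1}+O(g^3)=1+\beta g^2+O(g^3),
\ee
where the $x_i$ are positive and add to 1.

One overlap remains. Write $h=\ln n+\gamma_E$, $q=(k+l)/n$, and $\xi=k/(k+l)$. Adding and subtracting $(k+l)^{-2}$ in the summand gives
\begin{align}
2n\langle2|\Sigma_3\Sigma_2^{-1}|3\rangle
&=\sum_{k+l<n}\frac{1}{(k+l)^2}\,\frac{1}{1-q+q\xi(1-\xi)}\nonumber\\
&=h-\zeta(2)+\int_0^1\!d\xi\int_0^1\frac{dq}{q}\left[\frac{1}{1-q+q\xi(1-\xi)}-1\right]+o(1).
\end{align}
The $q$ integral is $-\ln[\xi(1-\xi)]$, so the double integral equals 2.

The entries of $\mathsf S'$ are the large-$n$ forms of $n$ times the quantities in (\ref{eq:derivs}). With (\ref{eq:norms}) and the abbreviation $D=\frac12[h^2-\zeta(2)]$, they are
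\be
\mathsf S'=\begin{pmatrix}
g^2h-g^3[h+2-\zeta(2)]+O(g^4) & \;g^2+g^4(2\beta+D)+O(g^5)\\[2pt]
1-g+g^2(\frac34+D)+O(g^3) & \;g^2(1-g)h+O(g^4)
\end{pmatrix}.
\ee
Summing the same quantities over $n$, and including $n=0$, gives
\be
\mathsf S=\begin{pmatrix}
1+g^2D+O(g^3) & \;g^2h+O(g^4)\\[2pt]
h-g[h-\zeta(2)]+O(g^2) & \;1+g^2D+O(g^3)
\end{pmatrix}.
\ee
The solution of $\mathsf S'=\Gamma\mathsf S$ is
\be\label{eq:Gamma}
\Gamma=\begin{pmatrix}
-2g^3+O(g^4) & \;g^2+2\beta g^4+O(g^5)\\[2pt]
1-g+\frac34g^2+O(g^3) & \;O(g^4)
\end{pmatrix}.
\ee
All dependence on $h$ has cancelled, which checks the general argument.

The eigenvalues of $\Gamma$ are the $\omega_\pm$ of (\ref{eq:omega}). They differ by $2g+O(g^2)$, so the spectral projectors have at most a simple pole in $g$. The factor $g^2$ in (\ref{eq:error}) cancels this pole, and (\ref{eq:main}) follows with $A_\pm$ ordinary power series.

Comparison of (\ref{eq:second}) with (\ref{eq:S0}) shows that $c=(0,1)+O(g)$. The amplitudes are then
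\be\label{eq:amps}
A_\pm=\pm\frac g4(1-u)+O(g^2),\qquad
A_\pm\big|_{u=1}=\frac{g^2}{8}(1-2v)+O(g^3).
\ee
These give the last column of Table~\ref{tab:errors}.

\subsection{Improved Hamiltonian}\label{sec:improved}

By Sec.~\ref{sec:evolution}, there is exactly one pair $(u_*,v_*)$ with $S(0)=0$. For this pair $S$ vanishes identically. The $1/K$ terms then disappear from $\Pi(K;z)$, $G_1$, $G_2$, and $M_K^2$ together.

No other pair removes the $1/K$ terms from the mass. If they vanish, (\ref{eq:error}) requires $cS(0)=c\Gamma S(0)=0$. Since $c=(0,1)+O(g)$ and $c\Gamma=(1,0)+O(g)$, this forces $S(0)=0$.

Equation~(\ref{eq:S0}) gives $u_*=1+O(g^2)$. For $u=1$ and $n\geq1$, the diagrams of $G_2$ through first order are
\be
G_2(n)=B+\frac{1}{2n}-g\left(B^2+\frac Bn\right)=\frac12-\frac g4+\frac{g}{4n^2}.
\ee
The term $B/n$ comes from a zero line that joins the interaction vertex to the source or sink. From (\ref{eq:S}),
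\be
S_2=\frac v2-\frac14+\frac g8+\frac g4\,\zeta(2)+O(g^2),
\ee
and setting this to zero gives (\ref{eq:uv}).

The value of $v_*$ can be checked directly in the mass. For $u=1$ and $v=\frac12+v_1g$, the coefficient of $g^3$ in $M_K^2$ is
\be
\sum_{n=1}^{K-1}\frac1n\left[b_n^2-\frac{1}{4(K-n)^2}\right]-\frac{v_1}{2K},
\qquad
b_n=\frac{nK(h_{K-1}-h_n)}{K^2-n^2}+\frac{1}{2(K-n)},
\ee
where $n$ is the momentum of the spectator at the middle vertex. With $x=n/K$, we have $b_n=-x\ln x/(1-x^2)+O(1/nK)$. The Euler--Maclaurin formula then reduces the coefficient to
\be
\frac{\pi^2}{24}-\frac1K\left[\frac18+\frac{\zeta(2)}{4}+\frac{v_1}{2}\right]+\tO(K^{-2}).
\ee
The bracket vanishes for the value in (\ref{eq:uv}). The limit, $M^2=1-\pi^2(g^2-g^3)/24+O(g^4)$, agrees with the known LF series~\cite{FKW}.

\subsection{Operator ordering and the parton distribution}\label{sec:partons}

The argument extends to a term $\sum_pw(p)\,a_p^\dagger a_p/p$ added to $H$. Such a term marks lines. A mark on line $e$ in state $j$ multiplies $I$ by $-w(p_e)/(p_eE_j)$, which is bounded by a multiple of $|w(p_e)|$. We need two cases. One is $w\propto g^2/p^2$ in DLCQ. The other is a smooth $w=\rho$ with compact support in $(0,\infty)$, taken to first order in the continuum. In the second case, $S_r$ is the integral over momentum of the change in $G_r$.

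The expansion (\ref{eq:expansion}) still holds. In the first case, a mark changes (\ref{eq:sector}) only by a monomial and a smooth factor. In the second, insert the Mellin representation of $\rho$, with $p_e=Kq_e(t)\prod_{i\geq i(e)}t_i$. Integration by parts shows that the $t$ integral is meromorphic, with poles at integers and polynomial growth on vertical lines. Moving the contour gives the expansion.

Factorization also holds. By (\ref{eq:sector}), the region where a marked line exceeds $\Lambda$ contributes $\tO(1/K\Lambda)$. For a marked diagram, we can therefore replace $1-W$ in Sec.~\ref{sec:factor} by the condition that all marked lines lie below $\Lambda$. The marks are then confined to the soft set, and the same estimate lets us drop the condition from the soft factor. The hard measures are unchanged. Hence $S$ again belongs to $\mathcal S$, and (\ref{eq:error}) holds with the same $\Gamma$ and $c$.

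The first case covers the effective Hamiltonian of \cite{Review,DLCQZeroModes}, in which $\Sigma_3^2$ is replaced by
\be
X=\frac1{12}\sum_{klm\neq0}\frac{\delta_{k+l+m,0}}{\sqrt{|klm|}}\left(a_ka_l\Sigma_3a_m+a_k\Sigma_3a_la_m\right).
\ee
Let $J_m=\sum_{k+l=m}a_ka_l/\sqrt{|kl|}$. Commuting one operator through $\Sigma_3$ in each term, and dropping a constant, gives
\be
X=\Sigma_3^2+\frac1{24}\sum_{m\neq0}\frac{[J_m,J_{-m}]}{m}
=\Sigma_3^2+\frac23\sum_{n>0}\frac{a_n^\dagger a_n}{n^3},
\ee
where we used $\sum_{m\neq0,n}1/[m(m-n)]=2/n^2$.

That Hamiltonian therefore has $u=1$, $v=0$, and $w=-g^2/3p^2$. The extra term changes $S(0)$ only at order $g^2$, so $A_\pm=g^2/8+O(g^3)$. Relative to ordinary DLCQ, the constraint reduces the amplitudes by one power of $g$ and leaves the exponents as they were.

The second case gives the number density $f(x)$ of partons in the continuum eigenstate. By the Hellmann--Feynman theorem, the first-order change in $M^2$ is the integral of $\rho(Kx)f(x)/x$. At order $g^0$ the change in $G_1$ is $-\rho$, so $S_1=-\int dp\,\rho(p)$. Equation~(\ref{eq:error}) becomes
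\be
\int_0^1\frac{dx}{x}\,\rho(Kx)f(x)=B_+K^{-1+\omega_+}+B_-K^{-1+\omega_-}+\tO(K^{-2}),
\ee
with $B_\pm=\pm\frac g2\int dp\,\rho(p)+O(g^2)$. In this averaged sense, $f$ is a combination of $x^{1-\omega_+}$ and $x^{1-\omega_-}$ at small $x$. Its leading logarithms are
\be
f(x)\simeq g\,x\sinh\left(g\ln\frac1x\right).
\ee
The first term, $g^2x\ln(1/x)$, is what the endpoint form $\psi_n\sim[\sqrt{\prod p_i}\,\sum1/p_i]^{-1}$ of \cite{Review} gives in the three-particle sector. The higher Fock sectors turn the logarithm into a change of power.

\section{Summary}\label{sec:summary}

In two-dimensional $\phi^4$ theory, the leading DLCQ error comes from soft exchanges that attach to the rest of a diagram by one line or by two. Each kind can be nested inside the other, and the nesting turns $1/K$ into the powers $K^{-1+\omega_\pm}$. The constrained zero mode supplies one of the two terms needed to cancel these exchanges. With both terms, and with the coefficients (\ref{eq:uv}) continued order by order, the error is $1/K^2$ up to logarithms. This gives, in perturbation theory, the effective Hamiltonian asked for in \cite{Review}.

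The continuum limit does not depend on $u$ or $v$. These interactions therefore do not supply the tadpole mass shift that relates LF and equal-time couplings~\cite{Burkardt,BCH,FKW}. That shift must still be included separately.

We have not shown that the series for $\omega_\pm$, $u_*$, and $v_*$ can be summed, or that (\ref{eq:main}) holds at finite coupling. The pattern found in \cite{JSV}, a smaller error with nearly the same fractional exponent, is the one that (\ref{eq:main}) and (\ref{eq:amps}) suggest. However, those fits concern the critical coupling, near $g=1.8$, where three terms of (\ref{eq:omega}) are not reliable.

Two numerical studies would test the picture beyond perturbation theory. The first is to fit the DLCQ mass at weak coupling to (\ref{eq:main}) and compare the exponents with (\ref{eq:omega}). The second is to tune $u$ and $v$ at finite $g$ by requiring $S_1=S_2=0$ in (\ref{eq:S}), and then to measure the convergence of the mass. It would also be useful to extend the analysis to antiperiodic boundary conditions and to theories with transverse dimensions.

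\backmatter

\section*{Declarations}

Data and code availability: not applicable. All results were derived analytically.

\end{document}
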